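\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\seq}[1]{\langle #1\rangle}

\subjclass[2020]{03E05, 20B22}
\keywords{permutation group, homogeneous, transitive, ultrafilter, club guessing}
\title[$\kappa$-homogeneous, but not $\kappa$-transitive groups in ZFC]
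{$\kappa$-homogeneous, but not $\kappa$-transitive permutation groups
of every degree in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa\le\lambda$ be infinite cardinals, and consider the subsets of
$\lambda$ which have size $\kappa$ and whose complement has size $\lambda$.
A permutation group on $\lambda$ is \emph{$\kappa$-homogeneous} if these sets
form a single orbit, and \emph{$\kappa$-transitive} if every bijection between
two of them extends to an element of the group.

We prove in ZFC that for all infinite $\kappa\le\lambda$ some permutation group
on $\lambda$ is $\kappa$-homogeneous, but not $\kappa$-transitive. This answers
a question of P.~M.~Neumann in full. Shelah and Soukup had obtained such groups
under restrictions on the two cardinals or under additional set-theoretic
assumptions.
\end{abstract}

\maketitle

\section{Introduction}

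Throughout, $\kappa\le\lambda$ are infinite cardinals and
$\operatorname{S}(\lambda)$ is the symmetric group on $\lambda$. Let $G$ be a
subgroup of $\operatorname{S}(\lambda)$, and let $X,Y$ range over the members of
$[\lambda]^\kappa$ whose complement has size $\lambda$. The group $G$ is
\emph{$\kappa$-homogeneous} if for all $X,Y$ some $g\in G$ maps $X$ onto $Y$.
It is \emph{$\kappa$-transitive} if every bijection $X\to Y$ extends to a member
of $G$. Following \cite{SS}, we call $G$ \emph{$\kappa$-intransitive} if there
is a bijection $y:X\to Y$ with $|y\setminus\bigcup H|=\kappa$ for every finite
$H\subseteq G$. This is a strong failure of $\kappa$-transitivity.

P.~M.~Neumann \cite[Question 3]{N} asked the following.
\begin{quote}
\emph{Given $\kappa$ and $\lambda$, can a permutation group on $\lambda$ be
$\kappa$-homogeneous without being $\kappa$-transitive?}
\end{quote}

The best earlier results we know of are due to Shelah and Soukup \cite{SS}.
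For $\kappa=\omega$ they gave a positive answer in ZFC when
$\lambda<\omega_\omega$. For larger $\lambda$ they either assumed $\Box_\mu$ and
$\mu^\omega=\mu^+$ at singular cardinals of countable cofinality, or added
$(2^\omega)^+$ Cohen reals. For uncountable $\kappa$ their method needs
$2^\kappa=\kappa^+$ and a cofinal subfamily of $[\lambda]^\kappa$ with at most
$\kappa$ traces on each of its members. In $L$ it applies to successor cardinals
$\kappa$ and $\lambda<\kappa^{+\omega}$. We remove all these assumptions and
restrictions.

\begin{theorem}[ZFC]\label{tm:main}
For all infinite cardinals $\kappa\le\lambda$ there is a $\kappa$-homogeneous
and $\kappa$-intransitive permutation group on $\lambda$. It can be chosen to
contain every permutation which moves fewer than $\kappa$ points, and so to be
$\nu$-transitive for all $\nu<\kappa$.
\end{theorem}

In section \ref{sc:red} we eliminate $\lambda$ when $\kappa$ is regular: one
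suitable colouring of the uniform ultrafilters on $\kappa$ yields groups of all
degrees $\lambda\ge\kappa$ (Theorem \ref{tm:reduction}). No special cofinal
subfamily of $[\lambda]^\kappa$ is needed. The coding used there is a variant of
Todorcevic's function $\rho_0$ from \cite{T}.

In section \ref{sc:omega} we construct the colouring for $\kappa=\omega$
(Theorem \ref{tm:omega}). The counting argument at limit stages adapts the
almost disjoint refinement technique of Balcar and Vojt\'a\v{s} \cite{BV} and of
Balcar, Pelant and Simon \cite{BPS}.

In section \ref{sc:reg} we construct it for regular $\kappa>\omega$
(Theorem \ref{tm:regular}). The use of a tower of clubs together with club
guessing goes back to the work of Balcar and Simon \cite{BS} and Shelah
\cite{Sh861} on $\mc P(\kappa)/[\kappa]^{<\kappa}$. Lemma \ref{lm:cover} is a
weak relative of the onto mapping principles studied by Inamdar and Rinot
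\cite{IR}.

Section \ref{sc:sing} treats singular $\kappa$ (Theorem \ref{tm:singular}).
There piecewise increasing permutations, in the spirit of \cite{St} and
\cite[Section 2]{SS}, are enough. These four theorems together give
Theorem \ref{tm:main}.

\medskip

We write $\cc=2^\omega$. \emph{Almost all} means all but fewer than $\kappa$,
and $\subseteq^*$ and \emph{almost disjoint} are understood accordingly.
For a set $X$, let $X^*$ be the set of those ultrafilters on $X$ whose smallest
members have size $\kappa$. If $Y\subseteq X$, we identify $Y^*$ with
$\{V\in X^*:Y\in V\}$. If $V$ is an ultrafilter and $\dom f\in V$, then
$fV=\{B:f^{-1}[B]\in V\}$ is the image of $V$. Partial functions are composed on
the largest possible domain.

\section{From colourings to groups}\label{sc:red}

All our groups come from the next lemma.

\begin{lemma}\label{lm:group}
Assume that $\mc G$ is a family of injective partial functions from $\lambda$ to
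$\lambda$ such that
\begin{enumerate}[(1)]
\item $\mc G$ contains $\id_\lambda$ and all injections of size less than $\kappa$,
\item $\mc G$ is closed under restrictions, inverses and compositions, and
$f\cup g\in\mc G$ whenever $f,g\in\mc G$ and $f\cup g$ is an injective function,
\item for all $X,Y\in[\lambda]^\kappa$ some $g\in\mc G$ with domain $X$ maps $X$
into $Y$,
\item some injection $y\subseteq\lambda\times\lambda$ of size $\kappa$ is not in
$\mc G$.
\end{enumerate}
Then $G=\mc G\cap\operatorname{S}(\lambda)$ is as required in
Theorem \ref{tm:main}.
\end{lemma}

\begin{proof}
By (1) and (2), $G$ is a group containing all permutations which move fewer than
$\kappa$ points. Given injections $f:X\to Y$ and $g:Y\to X$, the proof of the
Cantor--Bernstein theorem gives a bijection $X\to Y$ contained in
$f\cup g^{-1}$. So $\mc G$ contains a bijection between any two members of
$[\lambda]^\kappa$.

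Let $X,Y\in[\lambda]^\kappa$ have complements of size $\lambda$. Take
$A\in[\lambda]^\kappa$ containing both, with
$|A\setminus X|=|A\setminus Y|=\kappa$. The union of $\id_{\lambda\setminus A}$
and of bijections $X\to Y$ and $A\setminus X\to A\setminus Y$ from $\mc G$
belongs to $G$. Hence $G$ is $\kappa$-homogeneous.

Split $y$ into two parts of size $\kappa$. One of them, say $y'$, is not in
$\mc G$, and its domain and range have complements of size $\lambda$. If
$H\subseteq G$ were finite with $|y'\setminus\bigcup H|<\kappa$, then (1) and
(2) would give $y'\in\mc G$.
\end{proof}

From here to the end of section \ref{sc:reg}, $\kappa$ is regular and
$T=\kappa^{<\omega}$. A set $X\subseteq T$ is \emph{well-founded} if the tree of
initial segments of its members has no infinite branch.

\begin{definition}
A set $F\in[T]^\kappa$ is a \emph{fan} with \emph{root} $s$ if all members of
$F$ properly extend $s$ and the map $\pi_F:F\to\kappa$ given by
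$\pi_F(t)=t(|s|)$ is injective. If $V\in T^*$ contains a fan $F$, put
$\pi V=\pi_FV\in\kappa^*$.
\end{definition}

Any two members of a fan determine its root, so $\pi V$ does not depend on $F$.

\begin{definition}
Let $R\subseteq\kappa^*$. Call $V\in\kappa^*$ \emph{red} if $V\in R$, and call
$V\in T^*$ \emph{red} if it contains a fan and $\pi V\in R$. An injection $f$ is
\emph{faithful} if for all $V\in(\dom f)^*$,
\[
V\text{ is red}\iff fV\text{ is red}.
\]
An injection is \emph{piecewise faithful} if it is the union of fewer than
$\kappa$ faithful ones. We say that $R$ is \emph{good} if
\begin{enumerate}[({G}1)]
\item for every well-founded $X\in[T]^\kappa$ and every $Z\in[\kappa]^\kappa$
there is a piecewise faithful injection $X\to Z$,
\item the map $y:\kappa\to\kappa$ given by $y(\alpha)=\alpha+1$ is not piecewise
faithful.
\end{enumerate}
\end{definition}

\begin{theorem}\label{tm:reduction}
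Assume that $\kappa$ is regular and some $R\subseteq\kappa^*$ is good. Then the
conclusion of Theorem \ref{tm:main} holds for every $\lambda\ge\kappa$.
\end{theorem}

\begin{proof}
For each limit ordinal $\delta\le\lambda$ with $\cf\delta\le\kappa$ fix an
increasing, continuous, cofinal sequence $\seq{\delta_i:i<\cf\delta}$ with
$\delta_0=0$. Put $\ell_\delta(x)=i$ for $x\in[\delta_i,\delta_{i+1})$. For
$\delta=\kappa$ take $\delta_i=i$.

A \emph{$\delta$-thread} is a set $F\in[\delta]^\kappa$ on which $\ell_\delta$
is injective. In that case $\cf\delta=\kappa$ and $|F\cap\beta|<\kappa$ for all
$\beta<\delta$. So an ultrafilter $V\in\lambda^*$ contains $\delta$-threads for
at most one $\delta$. Call $V$ \emph{red} if for some $\delta$ it contains a
$\delta$-thread and $\ell_\delta V\in R$. On $\kappa^*$ this agrees with the
given colouring. Faithfulness now also makes sense for maps from or into
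$\lambda$.

\begin{claim}\label{cl:code}
For each $X\in[\lambda]^{\le\kappa}$ there is a faithful injection $e:X\to T$
with well-founded range.
\end{claim}

\begin{proof}[Proof of the Claim]
Note that the maps $t\mapsto\seq i^\frown t$ on $T$ are faithful. We use
induction on $\gamma=\sup\{x+1:x\in X\}$, the case $X=\emptyset$ being trivial.
If $X$ has a largest element $m$ and $e'$ works for $X\setminus\{m\}$, put
$e(m)=\seq0$ and $e(x)=\seq1^\frown e'(x)$ for $x\ne m$.

Otherwise $\gamma$ is a limit ordinal and $\cf\gamma\le\kappa$. Let $e_i$ work
for $X_i=X\cap[\gamma_i,\gamma_{i+1})$, and put $e(x)=\seq i^\frown e_i(x)$ for
$x\in X_i$. Then $e$ is injective with well-founded range. Let $V\in X^*$. If
some $X_i$ is in $V$, then $V$ and $eV$ have the same colour by induction. So
assume that no $X_i$ is in $V$.

If $F\subseteq e[X]$ is a fan in $eV$, then its root is empty, so $e^{-1}[F]$ is
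a $\gamma$-thread in $V$. Conversely, let $F\subseteq X$ be a $\delta$-thread in
$V$. Then $\delta\le\gamma$. We have $\cf\delta=\kappa$, while
$\cf\gamma_i<\kappa$ for limit $i$. So $\delta<\gamma$ would give
$\gamma_i<\delta\le\gamma_{i+1}$ for some $i$, and then $X_i\in V$. Hence
$\delta=\gamma$, the set $e[F]$ is a fan, and $\pi(eV)=\ell_\gamma V$. Thus $V$
is red iff $eV$ is red.
\end{proof}

Let $\mc G$ consist of the piecewise faithful partial injections from $\lambda$
to $\lambda$. Conditions (1) and (2) of Lemma \ref{lm:group} are immediate, and
(4) follows from (G2).

For (3) let $X,Y\in[\lambda]^\kappa$, and let $\delta$ be the supremum of the
first $\kappa$ elements of $Y$. Then $Y$ contains a $\delta$-thread $F$, and
$\ell_\delta\restriction F$ is faithful. Take $e:X\to T$ from the Claim, and a
piecewise faithful $g:e[X]\to\ell_\delta[F]$ from (G1). Then
$(\ell_\delta\restriction F)^{-1}\circ g\circ e\in\mc G$ maps $X$ into $Y$.
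\end{proof}

\section{$\omega$-homogeneous but not $\omega$-transitive groups}\label{sc:omega}

\begin{theorem}\label{tm:omega}
There is a good set $R\subseteq\omega^*$.
\end{theorem}

In this section $\kappa=\omega$. Let $\mc X$ be the family of infinite
well-founded subsets of $T$. Then $|\mc X|=\cc$, and by K\"onig's lemma every
member of $\mc X$ contains a fan. The set $R$ will be one class of an
equivalence relation built in $\cc$ steps. We first describe a single step.

\begin{definition}
Let $E$ be an equivalence relation on $\omega^*$. An \emph{$E$-map} is an
injection $f$ from an infinite subset of $\omega$ into $\omega$ such that
$V\mathrel E fV$ for all $V\in(\dom f)^*$. A pair $p=\seq{E,D}$ with
$D\subseteq\omega^*$ is an \emph{approximation} if
\begin{enumerate}[({A}1)]
\item whenever $V\mathrel EW$, there is an $E$-map $f$ with $fV=W$,
\item distinct members of $D$ are not $E$-equivalent.
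\end{enumerate}
An almost disjoint family $\mc A\subseteq[\omega]^\omega$ is \emph{$p$-free} if
the set $O=\bigcup\{A^*:A\in\mc A\}$ is disjoint from $D$, and distinct members
of $O\cup D$ are not $E$-equivalent. A set $A$ is \emph{$p$-free} if $\{A\}$ is.
\end{definition}

Suppose we are given an approximation $p=\seq{E,D}$, a $p$-free family $\mc A$,
and for each $A\in\mc A$ a bijection $h_A$ from $A$ onto a member of $\mc X$.
Let $O$ be as above. If $A\in\mc A$, $V\in A^*$ and $h_AV$ contains a fan, put
$\Phi V=\pi(h_AV)$. Let $E'$ be the equivalence relation generated by $E$ and
the pairs $\seq{V,\Phi V}$, and let $D'=D\cup(O\setminus\dom\Phi)$. We call
$p'=\seq{E',D'}$ the \emph{extension of $p$ by $\seq{h_A:A\in\mc A}$}.

In this situation call $Y\in[\omega]^\omega$ \emph{idle} if no member of $Y^*$
is $E$-equivalent to a member of $O$. Say that $Y$ \emph{lies over} $B$ if every
infinite subset of $Y$ has an infinite subset which some $E$-map sends into $B$.

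\begin{lemma}\label{lm:step}
With this notation the following hold.
\begin{enumerate}[(a)]
\item $p'$ is an approximation.
\item If $Y$ is $p$-free and idle, then $Y$ is $p'$-free.
\item If $Y$ is $p$-free and lies over a $p'$-free set $B\subseteq A\in\mc A$,
then $Y$ is $p'$-free.
\item Let $\mc S\subseteq[\omega]^\omega$ be closed under infinite subsets and
under images by $E'$-maps. If each member of $\mc S$ contains a $p$-free set,
then each member of $\mc S$ contains a $p'$-free set.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[V]$ for the $E$-class of $V$. Draw an arrow from $[V]$ to $[\Phi V]$ for
each $V\in\dom\Phi$. Since $\mc A$ is $p$-free, at most one arrow leaves each
class. Therefore $V\mathrel{E'}W$ iff the directed paths starting at $[V]$ and
at $[W]$ meet. Call a class a \emph{sink} if no arrow leaves it. Distinct sinks
lie in distinct $E'$-classes.

(a) The members of $D'$ lie in distinct sinks, which gives (A2). If $V\in A^*$
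and $F\in h_AV$ is a fan, then $\pi_F\circ h_A$ is an $E'$-map sending $V$ to
$\Phi V$. Composing such maps, their inverses and $E$-maps gives (A1).

(b) The members of $Y^*\cup D'$ lie in distinct sinks, and
$Y^*\cap D'=\emptyset$.

(c) First, if $V\in Y^*$ is $E$-equivalent to $W\in O$, then $B\in W$.
Otherwise, by (A1), an $E$-map sends an infinite $Y'\subseteq Y$ into
$A'\setminus B$ for some $A'\in\mc A$. After shrinking $Y'$, another $E$-map
sends it into $B$. Then two distinct members of $O$ are $E$-equivalent, which is
impossible.

So for $V\in Y^*$ the class $[V]$ either meets $B^*$ or is a sink disjoint from
$D'$. In both cases $V$ is not $E'$-equivalent to a member of $D'$.

Suppose that two distinct members of $Y^*$ are $E'$-equivalent. By (a) there is
an $E'$-map $f$ whose domain and range are disjoint subsets of $Y$. Restricting
$f$ twice, we may assume that $E$-maps send both $\dom f$ and $\ran f$ into $B$.
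Let $V\in(\dom f)^*$. Then $V$ and $fV$ are $E$-equivalent to members of $B^*$,
and these two members coincide because $B$ is $p'$-free. So $V\mathrel EfV$,
although $V\ne fV$ and $Y$ is $p$-free.

(d) Let $Z\in\mc S$. If an $E'$-map with domain inside $Z$ has a $p$-free idle
range, then by (b) its range, and so its domain, is $p'$-free. Assume that there
is no such map. Then:
\begin{enumerate}
\item[$(*)$] if $f$ is an $E'$-map with $\dom f\subseteq Z$, there is an $E$-map
$e$ such that $e\circ f$ has infinite domain and its range lies in a member of
$\mc A$.
\end{enumerate}
Indeed, $\ran f\in\mc S$ contains a $p$-free set. This set is not idle, so (A1)
applies.

We construct infinite sets $Z\supseteq Z_0\supseteq Z_1\supseteq\cdots$ and
$E'$-maps $f_n:Z_n\to A_n\in\mc A$. To get $f_0$ apply $(*)$ to $\id_Z$. Given
$f_n$, take a fan $F\subseteq h_{A_n}[\ran f_n]$, and apply $(*)$ to
$\pi_F\circ h_{A_n}\circ f_n$ to get $f_{n+1}$. Then
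\[
f_{n+1}V\mathrel E\Phi(f_nV)\quad\text{for all }V\in Z_{n+1}^*.
\]
As the $f_n$ are injective, we can pick $z_k\in Z_k$ for $k<\omega$ so that the
finite sets $\{f_n(z_k):n\le k\}$ are pairwise disjoint. Let
$Y=\{z_k:k<\omega\}$.

For $V\in Y^*$ the path starting at $[f_0V]$ is $\seq{[f_nV]:n<\omega}$. It
never reaches a sink, so $V$ is not $E'$-equivalent to a member of $D'$. If
$V,W\in Y^*$ are distinct, then by the choice of the $z_k$ the ultrafilters
$f_nV$ and $f_mW$ are distinct members of $O$ for all $n,m$. So the two paths
never meet. Hence $Y$ is $p'$-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:omega}]
Fix $U\in\omega^*$. For $y(n)=n+1$ we have $yU\ne U$, since exactly one of the
two contains the even numbers. List $[\omega]^\omega$ as $Z_\xi$, where
$\xi<\cc$ runs over the non-limit ordinals.

We define increasing approximations $p_\xi=\seq{E_\xi,D_\xi}$ for $\xi\le\cc$,
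and write \emph{$\xi$-free} for $p_\xi$-free. Let $E_0$ be equality and
$D_0=\{U,yU\}$. At limit ordinals take unions.

At stage $\xi<\cc$ we choose a $\xi$-free family $\mc B_\xi$, as specified
below. Inside each $B\in\mc B_\xi$ take pairwise almost disjoint infinite sets
$A_{B,X}$ for $X\in\mc X$, and for $A=A_{B,X}$ take a bijection $h_A:A\to X$.
These sets form a $\xi$-free family $\mc A_\xi$. Let $p_{\xi+1}$ be the
extension of $p_\xi$ by these bijections.

Then fix a family $\mc N_\xi$ which is maximal among the almost disjoint
families of $(\xi+1)$-free subsets of members of $\mc A_\xi$. With reference to
this step, say that $Y$ has \emph{$\xi$-label} $0$ if it is idle, and
\emph{$\xi$-label} $B$ if it lies over $B\in\mc N_\xi$. Since $\mc A_\xi$ is
$\xi$-free, a set has at most one $\xi$-label. This label is inherited by
infinite sets $Y'\subseteq^*Y$ and by their images under $E_\xi$-maps.

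Call $Y$ \emph{$\gamma$-labelled} if it is $0$-free and has a $\xi$-label for
every $\xi<\gamma$. By Lemma \ref{lm:step}(b,c) and induction, such a set is
$\gamma$-free. If $\gamma$ is a limit ordinal, the \emph{$\gamma$-signature} of
$Y$ is the sequence of these labels, taken modulo agreement on a final segment
of $\gamma$. Call $Z$ \emph{$\gamma$-wide} if its $\gamma$-labelled subsets have
$\cc$ different $\gamma$-signatures.

Now we specify $\mc B_\xi$.

\medskip
\noindent\textbf{Case 1.} \emph{$\xi$ is not a limit ordinal.}

If $Z_\xi$ has a $\xi$-free subset, pick one such subset $B$ and let
$\mc B_\xi=\{B\}$. Otherwise let $\mc B_\xi=\emptyset$.

\medskip
\noindent\textbf{Case 2.} \emph{$\xi$ is a limit ordinal.}

There are at most $\cc$ many $\xi$-wide sets. So we can choose a $\xi$-labelled
subset of each of them, with pairwise different $\xi$-signatures. Let
$\mc B_\xi$ be the family of chosen sets. Suppose that $B,B'\in\mc B_\xi$ and
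that a member of $B^*$ is $E_\xi$-equivalent to a member of $(B')^*$. Then for
some $\eta<\xi$ an $E_\eta$-map sends an infinite subset of $B$ into $B'$. So
$B$ and $B'$ have the same labels from $\eta$ on, and $B=B'$. As each member of
$\mc B_\xi$ is $\xi$-free, the family $\mc B_\xi$ is $\xi$-free.

\medskip

This completes the construction. Let $R$ be the $E_\cc$-class of $U$. Then all
$E_\cc$-maps are faithful, and $U$ is the only red member of $D_\cc$. If $y$ is
split into finitely many pieces, then one of them has its domain in $U$, and it
sends $U$ to $yU\notin R$. So (G2) holds.

Call $Z\in[\omega]^\omega$ \emph{large} if every $X\in\mc X$ has a faithful
injection into $Z$, and \emph{small} otherwise. The family of small sets is
closed under infinite subsets and under images by $E_\cc$-maps.

Each $h_A$ used in the construction is faithful. Indeed, let $V\in A^*$. If
$h_AV$ contains a fan, then $V\mathrel{E_\cc}\pi(h_AV)$. If not, then
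$V\in D_\cc\setminus\{U\}$, and neither $V$ nor $h_AV$ is red. Consequently all
members of every $\mc B_\xi$ are large. In particular, $\gamma$-wide sets are
large for every limit $\gamma<\cc$.

\begin{claim}\label{cl:free}
For each $\delta<\cc$, every small set contains a $\delta$-free set.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $\delta$. For $\delta=0$ take an infinite subset which is in
neither $U$ nor $yU$. Successor steps follow from Lemma \ref{lm:step}(d). Let
$\delta$ be a limit ordinal. We first show that for $\xi<\delta$,
\begin{enumerate}
\item[$(\circ)$] a small set $Y$ with no $\xi$-label has two infinite subsets
with different $\xi$-labels.
\end{enumerate}
If a small set is not idle at step $\xi$, then an $E_\xi$-map sends an infinite
part of it into a member of $\mc A_\xi$. The image is small, so it contains a
$(\xi+1)$-free set, and so it has infinite intersection with some
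$B\in\mc N_\xi$. The preimage of this intersection has $\xi$-label $B$.

Thus every small set has a subset with a $\xi$-label, and $Y$ has a subset with
some label $B\in\mc N_\xi$. As $Y$ does not lie over $B$, some infinite
$Y'\subseteq Y$ has no subset with label $B$. So $Y'$ has a subset with another
label. This proves $(\circ)$.

Now suppose that $Z$ is small and has no $\delta$-free subset. We may assume
that $Z$ is $0$-free. For each infinite $Y\subseteq Z$ there is then a least
$o(Y)<\delta$ such that $Y$ has no $o(Y)$-label. Using $(\circ)$, choose $Y_s$
for $s\in2^{<\omega}$ so that $Y_\emptyset=Z$, and $Y_{s^\frown0}$ and
$Y_{s^\frown1}$ are subsets of $Y_s$ with different $o(Y_s)$-labels. Note that
$o(Y_{s^\frown i})>o(Y_s)$.

For $r\in2^\omega$ pick an infinite $Y_r\subseteq Z$ almost contained in every
$Y_{r\restriction n}$, and let $\gamma_r=\sup_no(Y_{r\restriction n})$. Then
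$\gamma_r\le\delta$ is a limit ordinal and $Y_r$ is $\gamma_r$-labelled. A
countable set of ordinals has countable closure and $\cf\cc>\omega$. So for some
$\gamma$ the set $H=\{r:\gamma_r=\gamma\}$ has size $\cc$.

Fix $\eta<\gamma$. For $r\in H$ let $s(r)$ be the shortest initial segment $s$
of $r$ with $o(Y_s)\ge\eta$. If $r\ne r'$ and $s(r)=s(r')$, then $Y_r$ and
$Y_{r'}$ have different $\xi$-labels for some $\xi\in[\eta,\gamma)$. So any
given sequence of labels on $[\eta,\gamma)$ occurs for only countably many
$r\in H$. Since $\cf\gamma=\omega$, the same is true for any given
$\gamma$-signature. Hence $Z$ is $\gamma$-wide, and therefore large. This is a
contradiction.
\end{proof}

If some $Z_\xi$ were small, then by the Claim and Case 1 it would contain a
member of $\mc B_\xi$, and so it would be large. Hence all infinite sets are
large, and (G1) holds.
\end{proof}

\section{$\kappa$-homogeneous but not $\kappa$-transitive groups
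for regular $\kappa>\omega$}\label{sc:reg}

\begin{theorem}\label{tm:regular}
If $\kappa>\omega$ is regular, then there is a good set $R\subseteq\kappa^*$.
\end{theorem}

The argument of section \ref{sc:omega} does not carry over. A decreasing
sequence of $\omega$ members of $[\kappa]^\kappa$ need not have a lower bound,
and there may be no almost disjoint family of size $2^\kappa$. Instead we define
one partial map $\Phi$ on ultrafilters, and colour each ultrafilter according to
where its $\Phi$-orbit ends. We begin with two combinatorial lemmas.

\begin{lemma}\label{lm:tower}
There are a regular cardinal $\mu>\kappa$ and clubs $C_\xi\subseteq\kappa$ for
$\xi<\mu$ such that
\begin{enumerate}[({C}1)]
\item $C_\xi\subseteq^*C_\eta$ for $\eta<\xi<\mu$,
\item $0\in C_\xi$, and $\delta+1\in C_\xi$ for every limit ordinal
$\delta\in C_\xi$,
\item if a family of intervals $[a,z]\subseteq\kappa$ has unboundedly many left
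endpoints, then for all large enough $\xi<\mu$ so does the subfamily of those
disjoint from $C_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P\in[\kappa]^\kappa$ is almost contained in a club, then so is the club of
limit points of $P$. So we can extend a strictly $\subseteq^*$-decreasing
sequence of clubs of limit ordinals until no $P\in[\kappa]^\kappa$ is almost
contained in all its terms. By diagonal intersection, the cofinality $\mu$ of
its length exceeds $\kappa$. Pass to a cofinal subsequence of length $\mu$, and
add to each club $0$ and the successors of its elements. The resulting clubs
$C_\xi$ satisfy (C1) and (C2), and still no $P\in[\kappa]^\kappa$ is almost
contained in all of them.

For (C3) pick intervals $[a_i,z_i]$, $i<\kappa$, from the family with $z_i<a_j$
for $i<j$. Let $P$ be the set of limit points of $\{z_i:i<\kappa\}$ below
$\kappa$. If $C_\xi$ meets almost all of these intervals, then
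$P\subseteq^*C_\xi$. This fails for all large enough $\xi$.
\end{proof}

Fix such a sequence, and put
\[
S=\{\zeta<\mu:\cf\zeta=\kappa\},\qquad d_\xi(z)=\max(C_\xi\cap(z+1)).
\]
Then $d_\xi(z)$ tends to $\kappa$ with $z$. We shall often use the following
consequence of (C1). If $\eta\le\xi$, then $d_\xi(z)\le d_\eta(z)$ for almost
all $z$, and an interval with large enough left endpoint which misses $C_\eta$
also misses $C_\xi$.

We use Shelah's club guessing theorem in the following form.

\begin{ntheorem}[Shelah {\cite[Chapter III]{ShCA}}, see also \cite{AM}]
If $\kappa$ and $\mu$ are regular and $\kappa^+<\mu$, then there are clubs
$L_\zeta\subseteq\zeta$ of order type $\kappa$, for $\zeta<\mu$ of cofinality
$\kappa$, such that every club of $\mu$ contains some $L_\zeta$.
\end{ntheorem}

\begin{lemma}\label{lm:cover}
There is a family $\mc P$ of at most $\mu$ functions $\kappa\to T$ with the
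following property. For each $A\in[\kappa]^\kappa$ there are functions
$p^n\in\mc P$ and a partition $\{T_n:n<\omega\}$ of $T$, with empty parts
allowed, such that
\[
|\{\alpha\in A:p^n(\alpha)=t\}|=\kappa\quad\text{for all $n<\omega$ and }t\in T_n.
\]
\end{lemma}

\begin{proof}
Call $K\subseteq\mu$ \emph{discrete} if $\sup(K\cap\gamma)<\gamma$ for all
$\gamma\in K$. We first find a family $\mc H$ of at most $\mu$ partial functions
from $\mu$ to $T$, with discrete domains of size at most $\kappa$, such that for
each club $E\subseteq\mu$ countably many of the sets $\varphi[E]$,
$\varphi\in\mc H$, cover $T$.

If $\mu>\kappa^+$, take for each $\zeta\in S$ a bijection from the set of
elements of $L_\zeta$ with successor index onto $T$.

Let $\mu=\kappa^+$. Then each $S\cap\gamma$ with $\gamma<\mu$ is a countable
union of discrete sets, by induction on $\gamma$. Indeed, at a successor step we
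add at most a singleton. For limit $\gamma$ take a continuous increasing cofinal
sequence $\seq{\gamma_i:i<\cf\gamma}$ in which $\gamma_0=0$ and each
$\gamma_{i+1}$ is a successor. It avoids $S$. Decompose each
$S\cap(\gamma_i,\gamma_{i+1})$, and for each $n$ take the union of the $n$th
pieces. Now fix $\psi:S\to T$ with all fibres stationary, fix such a
decomposition for every $\gamma<\mu$, and let $\mc H$ consist of the
restrictions of $\psi$ to the pieces. This works because for each club $E$ there
is $\gamma<\mu$ with $\psi[E\cap\gamma]=T$.

Let $\varphi\in\mc H$ have domain $K$. The sets
$C_{\sup(K\cap\gamma)}\setminus C_\gamma$ for $\gamma\in K$ are pairwise almost
disjoint, and $|K|\le\kappa$. So there is $\bar\varphi:\kappa\to T$ which, for
each $\gamma\in K$, takes the value $\varphi(\gamma)$ at almost all points of
the set belonging to $\gamma$. Put
\[
\mc P=\{\bar\varphi\circ d_\xi:\varphi\in\mc H,\ \xi<\mu\}.
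\]

Let $A\in[\kappa]^\kappa$. There is $\xi$ such that $W=d_\xi[A]$ meets every
$C_\eta$ in $\kappa$ points. Otherwise we could find $\xi_0<\xi_1<\cdots$ with
$|d_{\xi_n}[A]\cap C_{\xi_{n+1}}|<\kappa$, and then
$d_{\xi_0}(z)>d_{\xi_1}(z)>\cdots$ for almost all $z\in A$.

By (C3), applied to one-point intervals, for each $\eta$ there is $\eta'>\eta$
with $|W\cap C_\eta\setminus C_{\eta'}|=\kappa$. Let $E$ be the club of limit
ordinals closed under $\eta\mapsto\eta'$. If $\varphi\in\mc H$ and
$\gamma\in E\cap\dom\varphi$, then $\bar\varphi$ takes the value
$\varphi(\gamma)$ at $\kappa$ points of $W$. Choose $\varphi_n\in\mc H$ with
$T=\bigcup_n\varphi_n[E]$ and a partition with $T_n\subseteq\varphi_n[E]$, and
let $p^n=\bar\varphi_n\circ d_\xi$.
\end{proof}

Using a partition of $S$ into $\mu$ stationary sets, list $\mc P$ as
$\seq{p_\zeta:\zeta\in S}$ so that each member appears stationarily often. For
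$\zeta\in S$ fix an increasing sequence $\seq{\zeta(i):i<\kappa}$ cofinal in
$\zeta$.

\begin{definition}
Let $Q$ be the set of all quadruples $x=\seq{t_x,a_x,b_x,z_x}$ with
\[
a_x\le b_x\le z_x<\kappa\quad\text{and}\quad t_x\in(a_x)^{<\omega}.
\]
Write $\bt(x)=t_x$ and $\ba(x)=a_x$. Let $\UU$ be the set of ultrafilters $V$ on
$Q$ with $\ba V\in\kappa^*$. We identify $z<\kappa$ with $\seq{\emptyset,z,z,z}$,
so that $\kappa\subseteq Q$ and $\kappa^*\subseteq\UU$.

For $\zeta\in S$ we define a function $k_\zeta$ from
$\{x\in Q:C_\zeta\cap[a_x,z_x]=\emptyset\}$ to $Q$. Given such an $x$, let
$d=d_\zeta(z_x)$, so $d<a_x$. Put $k_\zeta(x)=\seq{t',a',b',z_x}$, where
\begin{itemize}
\item $a'$ is the least $i$ such that $i=d$ or
$C_{\zeta(i)}\cap[b_x,z_x]=\emptyset$,
\item $b'$ is the least $j\ge a'$ such that $j=d$ or $d_{\zeta(j)}(z_x)\le d$,
\item $t'=p_\zeta(a_x)$ if this sequence is in $(a')^{<\omega}$, and
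$t'=\emptyset$ otherwise.
\end{itemize}
\end{definition}

Note that $k_\zeta$ strictly decreases $\ba$. Moreover, for $\xi<\zeta\in S$,
\begin{equation}\label{eq:bounded}
\ba\circ k_\zeta\text{ is bounded on }
\{x\in\dom k_\zeta:C_\xi\cap[b_x,z_x]=\emptyset\}.
\end{equation}
To see this, take $i,\beta<\kappa$ with
$C_{\zeta(i)}\setminus\beta\subseteq C_\xi$. For $x$ in the displayed set we
have $a'\le i$ if $a_x\ge\beta$, and $a'<\beta$ otherwise.

\begin{definition}
We define a partial function $\Phi$ from $\UU$ to $\UU$. Let $V\in\UU$.
\begin{enumerate}[({R}1)]
\item If $\zeta\in S$, $\dom k_\zeta\in V$ and $k_\zeta V\in\UU$, then
$\Phi V=k_\zeta V$.
\end{enumerate}
By \eqref{eq:bounded} there is at most one such $\zeta$. If there is none, we
use the following rules.
\begin{enumerate}[({R}1)]\addtocounter{enumi}{1}
\item If $V\in\kappa^*$ and there is a least $\xi$ with $C_\xi\notin V$, called
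the \emph{level} of $V$, then $\Phi V=d_\xi V$.
\item If $V\notin\kappa^*$ and $\bt$ is constant on a member of $V$, then
$\Phi V=\ba V$.
\item If $V\notin\kappa^*$, $\bt V\in T^*$ and $\bt V$ contains a fan, then
$\Phi V=\pi(\bt V)$.
\end{enumerate}
In all other cases $\Phi V$ is undefined.

Call $V\in\UU$ \emph{red} if for some $n\ge0$ the iterate $\Phi^nV$ is defined,
lies in $\kappa^*$ and extends the club filter. Let $R$ be the set of red
members of $\kappa^*$.
\end{definition}

We have $\kappa\cap\dom k_\zeta=\kappa\setminus C_\zeta$. So $\Phi$ is undefined
at each $V\in\kappa^*$ which contains all the $C_\xi$, and in particular at the
extensions of the club filter. It follows that $V$ and $\Phi V$ have the same
colour whenever $\Phi V$ is defined.

\begin{definition}
A set $Z\subseteq Q$ is \emph{large} if there are an injection $g:T\to Z$ and a
partition $\{T_n:n<\omega\}$ of $T$ such that for all $n$ and all $V\in T_n^*$
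we have $gV\in\UU$, and $gV$ is red iff $V$ is red.
\end{definition}

\begin{lemma}[Key lemma]\label{lm:key}
Every $Z\in[\kappa]^\kappa$ is large.
\end{lemma}

Let us first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{tm:regular}]
As $\kappa>\omega$, the Key lemma gives (G1). If $y$ is the union of fewer than
$\kappa$ functions, then one of them has a stationary domain. Let $U$ be an
ultrafilter containing this domain and all clubs. Then $U$ is red. By (C2), $yU$
contains every $C_\xi$, so $\Phi(yU)$ is undefined. Since $yU$ contains the set
of successor ordinals, it is not red. This proves (G2).
\end{proof}

The proof of the Key lemma uses three ways of recognising large sets. Call a
partial function $k$ from $Q$ to $Q$ \emph{admissible} if $a_{k(x)}\le a_x$ for
all $x\in\dom k$, and $\Phi V=kV$ whenever $\dom k\in V\in\UU$ and $kV\in\UU$.
Each $k_\zeta$ is admissible.

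\begin{lemma}\label{lm:pull}
If $k$ is admissible and $k[Z]$ is large, then $Z$ is large.
\end{lemma}

\begin{proof}
Let $g$ and $\{T_n:n<\omega\}$ witness that $k[Z]$ is large. Choose $g':T\to Z$
with $k\circ g'=g$. For $V\in T_n^*$ we have $k(g'V)=gV\in\UU$. As $k$ does not
increase $\ba$, also $g'V\in\UU$. Hence $\Phi(g'V)=gV$, and $g'$ witnesses that
$Z$ is large.
\end{proof}

Call $W\subseteq Q$ a \emph{grid} if for unboundedly many $\alpha<\kappa$ there
is $\beta<\kappa$ such that $\{z_x:x\in W,\ a_x=\alpha,\ b_x=\beta\}$ is
unbounded.

\begin{lemma}\label{lm:grid}
Every grid is large.
\end{lemma}

\begin{proof}
Let $W$ be a grid, and let $A$ be the unbounded set of ordinals $\alpha$ from
the definition. Take $p^n$ and $T_n$ for $A$ from Lemma \ref{lm:cover}. Fix $n$
for the moment.

Let $t\in T_n$ and $\eta<\mu$. For each of the $\kappa$ many $\alpha\in A$ with
$p^n(\alpha)=t$ we can pick $x\in W$ with $a_x=\alpha$ and
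$C_\eta\cap[b_x,z_x]\ne\emptyset$. By (C3) there are a set $W_{t,\eta}$ of
$\kappa$ of these elements and an ordinal $\sigma(t,\eta)<\mu$ such that
\[
C_{\sigma(t,\eta)}\cap[a_x,z_x]=\emptyset\quad\text{for all }x\in W_{t,\eta}.
\]
Note that $\ba$ is injective on $W_{t,\eta}$. By (C3) again, for each $\xi<\mu$
there is $\tau(t,\eta,\xi)<\mu$ such that
\[
d_\xi(z_x)\notin C_{\tau(t,\eta,\xi)}\quad\text{for $\kappa$ many }x\in W_{t,\eta}.
\]
Since $|T|<\mu$, we can choose $\zeta=\zeta_n\in S$ with $p_\zeta=p^n$ such that
$\sigma(t,\eta)<\zeta$ and $\tau(t,\eta,\xi)<\zeta$ for all $t\in T_n$ and
$\eta,\xi<\zeta$.

\begin{claim}
For each $t\in T_n$ there is $v<\kappa$ such that the set
$\{b_x:x\in k_\zeta[W],\ t_x=t,\ a_x\le v\}$ is unbounded.
\end{claim}

\begin{proof}[Proof of the Claim]
Take $u<\kappa$ with $t\in u^{<\omega}$, let $\eta=\zeta(u)$, and take $v$ with
$\zeta(v)\ge\sigma(t,\eta)$. For almost all $x\in W_{t,\eta}$ the following
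hold: $x\in\dom k_\zeta$, $d_\zeta(z_x)>u$, and $[b_x,z_x]$ meets $C_{\zeta(i)}$
for all $i\le u$ but misses $C_{\zeta(v)}$. For these $x$, writing
$k_\zeta(x)=\seq{t',a',b',z_x}$, we get $u<a'\le v$ and $t'=t$.

Let $j<\kappa$ and $\xi=\zeta(j)$. As $\tau(t,\eta,\xi)<\zeta$, we have
$d_\xi(z_x)\notin C_\zeta$ for $\kappa$ many of these $x$. Almost all of those
satisfy
\[
j<d_\zeta(z_x)<d_\xi(z_x)\le d_{\zeta(i)}(z_x)\quad\text{for all }i\le j,
\]
and hence $b'>j$.
\end{proof}

Apply (C3) to the intervals $[b_x,z_x]$ given by the Claim. As $|T|<\mu$, one
$\rho<\mu$ works for all $t\in T_n$. If $a_x\le v$ and $b_x$ is large enough,
then $C_\rho$ meets $[a_x,b_x]$. So, putting
\[
Y_n=\{x\in Q:C_\rho\cap[b_x,z_x]=\emptyset\ne C_\rho\cap[a_x,z_x]\},
\]
for each $t\in T_n$ there are $\kappa$ many $x\in Y_n\cap k_{\zeta_n}[W]$ with
$t_x=t$.

Rule (R1) applies to no member of $\UU$ containing $Y_n$. Indeed, the indices
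$\zeta'>\rho$ are excluded by \eqref{eq:bounded}, and for $\zeta'\le\rho$ the
function $\ba$ is bounded on $Y_n\cap\dom k_{\zeta'}$. Also
$Y_n\cap\kappa=\emptyset$.

Now let $n$ vary. By a recursion of length $\kappa$ choose an injection
$g:T\to W$ such that for $t\in T_n$ the element $k_{\zeta_n}(g(t))$ lies in
$Y_n$ and has first coordinate $t$. Let $V\in T_n^*$ and $V'=k_{\zeta_n}(gV)$.
Then $\bt V'=V$. Since $|\alpha^{<\omega}|<\kappa$ for $\alpha<\kappa$, it
follows that $V'\in\UU$. So $gV\in\UU$ and $\Phi(gV)=V'$.

None of (R1)--(R3) applies to $V'$. If $V$ contains a fan, then $\Phi V'=\pi V$.
Otherwise $\Phi V'$ is undefined, and neither $V'$ nor $V$ is red. In both cases
$gV$ is red iff $V$ is red.
\end{proof}

For $Z\subseteq Q$ let
\[
K(Z)=\{\zeta\in S:\ba\circ k_\zeta\text{ is unbounded on }Z\cap\dom k_\zeta\}.
\]

\begin{lemma}\label{lm:many}
If $|K(Z)|>\kappa$, then $Z$ is large.
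\end{lemma}

\begin{proof}
By Lemmas \ref{lm:pull} and \ref{lm:grid} it suffices to find $\zeta\in S$ such
that $k_\zeta[Z]$ is a grid.

Let $I\subseteq K(Z)$ have order type $\kappa^+$, and let $\gamma=\sup I$. For
$\eta\in I$ choose $Z_\eta\subseteq Z\cap\dom k_\eta$ of size $\kappa$ on which
$\ba\circ k_\eta$ is injective. Then $a_{k_\eta(x)}$, and hence $a_x$, exceeds
any given bound for almost all $x\in Z_\eta$. By (C1) and \eqref{eq:bounded},
for each $\xi<\mu$ almost all $x\in Z_\eta$ satisfy
\begin{equation}\label{eq:level}
\begin{aligned}
C_\xi\cap[a_x,z_x]&=\emptyset&&\text{if }\xi\ge\eta,\\
C_\xi\cap[b_x,z_x]&\ne\emptyset&&\text{if }\xi<\eta.
\end{aligned}
\end{equation}

Let $F_\eta$ be the set of those $\zeta\in S$ such that for each $\xi<\zeta$ we
have $d_\zeta(z_x)<d_\xi(z_x)$ for almost all $x\in Z_\eta$. This set is finite.
Indeed, as $\cf\kappa>\omega$, an increasing $\omega$-sequence in $F_\eta$ would
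give, for a single $x$, an infinite decreasing sequence of ordinals.

So we can choose an increasing sequence $\seq{\eta_u:u<\kappa}$ in $I$ with
$F_{\eta_u}\cap\gamma\subseteq\eta_{u+1}$ for all $u$. Its supremum $\zeta$ lies
in $S\cap\gamma$ and in none of the sets $F_{\eta_u}$.

Fix $u$, write $\eta=\eta_u$, and let $i$ be least with $\zeta(i)\ge\eta$. By
\eqref{eq:level}, almost all $x\in Z_\eta$ lie in $\dom k_\zeta$ and satisfy
$a_{k_\zeta(x)}=i$. Since $\zeta\notin F_\eta$, there is $\xi<\zeta$ such that
$d_\xi(z_x)\le d_\zeta(z_x)$ for $\kappa$ many $x\in Z_\eta$. Take $j\ge i$ with
$\zeta(j)\ge\xi$. Almost all of these $x$ satisfy
$d_{\zeta(j)}(z_x)\le d_\zeta(z_x)$, and so $b_{k_\zeta(x)}\le j$. Hence for
some $\beta\le j$ there are $\kappa$ many $x\in Z_\eta$ with $a_{k_\zeta(x)}=i$
and $b_{k_\zeta(x)}=\beta$. Their last coordinates are unbounded.

As $u$ tends to $\kappa$, so does $i$. Thus $k_\zeta[Z]$ is a grid.
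\end{proof}

\begin{proof}[Proof of the Key lemma \ref{lm:key}]
Suppose that $Z_0\in[\kappa]^\kappa$ is not large. Let $\chi$ be a sufficiently
large regular cardinal. Take $N\prec H(\chi)$ containing $Z_0$ and all the
objects fixed above, such that $\delta=N\cap\kappa$ is an ordinal below
$\kappa$. Then $\delta$ lies in every club of $\kappa$ from $N$, and every
member of $N$ of size less than $\kappa$ is a subset of $N$.

Let $\mc F$ be the set of partial functions $f\in N$ from $\kappa$ to $Q$ such
that
\[
\delta\in\dom f,\qquad\ran f\text{ is not large},\qquad
a_{f(\nu)}\ge\nu\text{ for all }\nu\in\dom f.
\]
The function $\nu\mapsto\min(Z_0\setminus\nu)$ belongs to $\mc F$. Choose
$f\in\mc F$ so that, for $x=f(\delta)$, the ordinal $a_x$ is as small as
possible and, subject to this, $x\in\kappa$ if possible. Then:
\begin{enumerate}
\item[$(\dagger)$] if $k\in N$ is admissible, $x\in\dom k$ and
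$a_{k(x)}\ge\delta$, then $a_{k(x)}=a_x$, and $k(x)\in\kappa$ implies
$x\in\kappa$.
\end{enumerate}
Indeed, by Lemma \ref{lm:pull} the restriction of $k\circ f$ to
$\{\nu:a_{k(f(\nu))}\ge\nu\}$ is in $\mc F$.

We may restrict $f$ to any set from $N$ which contains $\delta$, and this does
not change $x$. Below, $Z$ always denotes the range of the current $f$.

\begin{claim}
We may assume that $K(Z)=\emptyset$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $K=K(Z)$. Then $K\in N$, and $|K|\le\kappa$ by Lemma \ref{lm:many}. Let
$\zeta$ be the least element of $K\cap N$ with $x\in\dom k_\zeta$, or
$\zeta=\mu$ if there is none. In $N$ enumerate $K\cap\zeta$ as
$\{\eta_i:i<\iota\}$, where $\iota\le\kappa$. Keep only those $\nu$ for which
\[
f(\nu)\notin\dom k_{\eta_i}\quad\text{for all }i<\min(\iota,\nu).
\]
The ordinal $\delta$ is kept, because $\eta_i\in N$ for $i<\min(\iota,\delta)$.
Now $|Z\cap\dom k_{\eta_i}|<\kappa$ for each $i$, so
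$K(Z)\cap\zeta=\emptyset$. If $\zeta=\mu$, we are done.

Otherwise let $u=a_{k_\zeta(x)}$. As $u<a_x$, we get $u<\delta$ from
$(\dagger)$. Keep only those $\nu$ for which $f(\nu)\in\dom k_\zeta$ and
$a_{k_\zeta(f(\nu))}=u$. Then $\zeta\notin K(Z)$, and by \eqref{eq:bounded} no
larger ordinal is in $K(Z)$.
\end{proof}

So (R1) applies to no member of $\UU$ containing $Z$, and this remains true
after further restrictions. We reach a contradiction in each of three cases.

\medskip
\noindent\textbf{Case 1.} \emph{$x\in\kappa$.}

We may assume that $Z\subseteq\kappa$. Let $L\in N$ be the set of levels of
members of $Z^*$. Then $|L|<\kappa$. Otherwise the supremum $\zeta$ of the first
$\kappa$ elements of $L$ is in $S$. For each $i<\kappa$ the set
$Z\cap C_{\zeta(i)}\setminus C_\zeta$ has size $\kappa$, and $a_{k_\zeta(z)}>i$
for almost all its elements $z$. This gives $\zeta\in K(Z)$, which is
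impossible. Hence $L\subseteq N$.

By (C3), every member of $[Z]^\kappa$ belongs to an ultrafilter in $Z^*$ which
has a level. So $Z\cap\bigcap_{\xi\in L}C_\xi$ has size less than $\kappa$.
Being in $N$, it is a subset of $\delta$. Thus there is a least $\xi\in L$ with
$x\notin C_\xi$. Restrict $f$ so that $Z\cap C_\xi=\emptyset$ and
$Z\subseteq C_\eta$ for all $\eta\in L\cap\xi$. Now all members of $Z^*$ have
level $\xi$, so $d_\xi\restriction Z$ is admissible by (R2). But
$\delta\in C_\xi$, so $\delta\le d_\xi(x)<x$, contrary to $(\dagger)$.

\medskip
\noindent\textbf{Case 2.} \emph{$x\notin\kappa$ and $t_x\in\delta^{<\omega}$.}

Then $t_x\in N$, so we may assume that $Z\cap\kappa=\emptyset$ and that $\bt$ is
constant on $Z$. By (R3) the map $\ba\restriction Z:Z\to\kappa$ is admissible.
It sends $x$ to $a_x\in\kappa\setminus\delta$, contrary to $(\dagger)$.

\medskip
\noindent\textbf{Case 3.} \emph{$t_x\notin\delta^{<\omega}$.}

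Let $m$ be least with $t_x(m)\ge\delta$. Then $s=t_x\restriction m$ is in $N$.
We may assume that for all $\nu\in\dom f$ the sequence $t_{f(\nu)}$ properly
extends $s$ and $w(\nu)=t_{f(\nu)}(m)$ is at least $\nu$. As $w\in N$, we have
$w[\delta]\subseteq\delta$. So we may keep only those $\nu$ with
$w[\nu]\subseteq\nu$, after which $w$ is strictly increasing. The domain of $f$
is unbounded, since it is in $N$ and contains $\delta$. Thus $F=\bt[Z]$ is a fan
with root $s$, and $Z\cap\kappa=\emptyset$. By (R4) the map
$\pi_F\circ(\bt\restriction Z)$ is admissible. It sends $x$ to $t_x(m)$, and
$\delta\le t_x(m)<a_x$, contrary to $(\dagger)$.
\end{proof}

\section{$\kappa$-homogeneous but not $\kappa$-transitive groups
for singular $\kappa$}\label{sc:sing}

\begin{theorem}\label{tm:singular}
If $\kappa$ is singular, then the conclusion of Theorem \ref{tm:main} holds for
every $\lambda\ge\kappa$.
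\end{theorem}

\begin{proof}
Let $\mc G$ consist of those partial injections from $\lambda$ to $\lambda$
which are the union of a set of size less than $\kappa$ and of at most
$\cf\kappa$ increasing functions. Conditions (1) and (2) of
Lemma \ref{lm:group} are clear.

For (3) let $X,Y\in[\lambda]^\kappa$. Partition $X$ into sets $X_i$ of size less
than $\kappa$, and $Y$ into sets $Y_i$ of size $\kappa$, for $i<\cf\kappa$. The
order type of $X_i$ is less than that of $Y_i$, so there is an increasing map
$X_i\to Y_i$. The union of these maps is in $\mc G$.

For (4) let $\theta=(\cf\kappa)^+$, so $\theta<\kappa$. Using ordinal
arithmetic, define a permutation $y$ of $\kappa$ by
\[
y(\theta^2\cdot\alpha+\theta\cdot i+j)=\theta^2\cdot\alpha+\theta\cdot j+i
\qquad(\alpha<\kappa,\ i,j<\theta).
\]
Suppose that $y\in\mc G$. For some $\alpha$ the exceptional set of size less
than $\kappa$ misses the part of $y$ belonging to $\alpha$. So we can partition
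$\theta\times\theta$ into at most $\cf\kappa$ pieces, on each of which the map
$\seq{i,j}\mapsto\seq{j,i}$ is lexicographically increasing.

For each $i<\theta$ some piece contains $\seq{i,j}$ for unboundedly many
$j<\theta$. Some $i<i'$ share such a piece. It contains $\seq{i,j}$ and
$\seq{i',j'}$ with $j'<j$, and the map reverses the order of these two pairs.
This contradiction proves (4), and Lemma \ref{lm:group} applies.
\end{proof}

\end{document}
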